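# The twisted topological Hochschild homology of Real bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of $\mathrm{THH}_{C_2}(MU_{\mathbb R})$, integrally as a $C_2$-spectrum and 2-locally as a $C_{2^n}$-spectrum for every $n$. The key step is an equivalence $\mathrm{THH}_{C_2}(BP_{\mathbb R})\simeq H\underline{\mathbb Z}_{(2)}$. We also compute the mod 2 homology ring. For all cyclic groups, we show that twisted THH of a commutative ring is a torsor under untwisted THH, and we decide when it is a Hopf algebra.

## 1. Results

Twisted topological Hochschild homology [ABGHLM] takes a ring $C_n$-spectrum to a spectrum with an action of the circle group $\mathbb T$. Write
$$T=\mathrm{THH}_{C_2}(MU_{\mathbb R}).$$
Let $\rho_n$ be the real regular representation of $C_n$, and put $\rho=\rho_2$.

### Previous results

Adamyk, Gerhardt, Hess, Klang and Kong [AGHKK, Theorem 4.3.4] computed the $\underline{\mathbb F}_2$-homology of $T$ as a module. Van Niel [VN, Theorem 1.1] did the same for the Mackey field $\underline F$ with $\underline F(C_2/C_2)=\mathbb F_2$ and $\underline F(C_2/e)=0$. In both cases the answer is additively a polynomial algebra on classes of degree $i\rho$ tensored with an exterior algebra on classes of degree $i\rho+1$. Van Niel also identified $\Phi^{C_2}T$ with $\mathrm{THH}(MO)$.

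Chan, Gotliboym, Klang and Wisdom [CGKW] have since identified the *untwisted* equivariant THH of $MU_{\mathbb R}$ with $MU_{\mathbb R}\wedge B(BU_{\mathbb R})_+$. I know of no earlier computation of the homotopy groups of $T$.

On the structural side, let $R$ and $E$ be commutative ring $C_p$-spectra, with $p$ prime. Van Niel [VN, Theorems 1.2, 1.3] proved that $\mathrm{THH}_{C_p}(R)$ is a commutative $R$-algebra, and that the twisted Bökstedt spectral sequence is one of commutative $\underline E_\star R$-algebras. The latter assumes that $C_p$ acts trivially on $E$ and that $\underline E_\star R$ is flat over $\underline E_\star$. The existence of a counit and coproduct is left open in [VN, §5.3].

### New results

Let $J$ be the set of $i\ge1$ such that $i+1$ is not a power of 2. Define based $\mathbb T$-spaces
$$W_i=S^0\vee\bigvee_{m\ge1}\mathbb T_+\wedge_{C_{2m}}S^{i\rho_{2m}},\qquad W=\bigwedge_{i\in J}W_i .$$
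Write $\simeq_{\mathcal F}$ for a zigzag of maps of $\mathbb T$-spectra that are equivalences of genuine $C_{2^n}$-spectra for all $n$. Give $BP_{\mathbb R}$ the ring structure coming from any associative lift of the Real Quillen idempotent (see Lemma 4.1).

**Theorem A.** *There are equivalences*
$$\mathrm{THH}_{C_2}(BP_{\mathbb R})\simeq_{\mathcal F}H\underline{\mathbb Z}_{(2)},\qquad T_{(2)}\simeq_{\mathcal F}H\underline{\mathbb Z}_{(2)}\wedge W .$$
*In particular, for $G=C_{2^n}$ with $n\geq 1$,*
$$\mathrm{THH}_G(N_{C_2}^GBP_{\mathbb R})\simeq H\underline{\mathbb Z}_{(2)},\qquad \mathrm{THH}_G(N_{C_2}^GMU_{\mathbb R})_{(2)}\simeq H\underline{\mathbb Z}_{(2)}\wedge W .$$

**Corollary 1.1.**

*(a) As a $C_2$-spectrum, $T_{(2)}$ is the wedge, over all $k,s\ge 0$, of $f_{k,s}$ copies of $\Sigma^{k\rho+s}H\underline{\mathbb Z}_{(2)}$ and $g_{k,s}$ copies of $\Sigma^{k\rho+s}H\underline{\mathbb F}_2$. The series $f=\sum f_{k,s}q^kt^s$ and $g=\sum g_{k,s}q^kt^s$ are given by*
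$$f=\prod_{i=2,4,6,\dots}\frac{1+tq^i}{1-q^i},\qquad f+(1+t)g=\prod_{i\in J}\frac{1+tq^i}{1-q^i}.$$

*(b) For every associative $MU_{\mathbb R}$-algebra $A$ and every $n$, the spectrum $\mathrm{THH}_{C_2}(A)^{C_{2^n}}_{(2)}$ is a generalized Eilenberg–Mac Lane spectrum.*

The next result is integral. Put $\epsilon_i=0$ for $i$ even, $\epsilon_i=1$ for $i=2^k-1$, and $\epsilon_i=2$ for all other odd $i$.

**Theorem B.** *There are polynomial generators $x_i\in\pi^{C_2}_{i\rho}MU_{\mathbb R}$ of the Lazard ring and an equivalence of $MU_{\mathbb R}$-modules*
$$T|_{C_2}\simeq\bigwedge_{i\ge1}MU_{\mathbb R}/(\epsilon_ix_i).$$
*The smash product is taken over $MU_{\mathbb R}$, and each quotient is a cofiber. Thus the $i$th factor for even $i$ is $MU_{\mathbb R}\vee\Sigma^{i\rho+1}MU_{\mathbb R}$.*

Next we upgrade the two known module computations to ring computations. Let $a$ and $u$ be the usual classes of $(H\underline{\mathbb F}_2)_\star$ in degrees $1-\rho$ and $2-\rho$.

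**Theorem C.** *There are classes $b_i$ and $z_i$, for $i\ge1$, of degrees $i\rho$ and $i\rho+1$, such that as rings*
$$(H\underline{\mathbb F}_2)_\star T\cong (H\underline{\mathbb F}_2)_\star[b_i,z_i]\big/\big(z_i^2+az_{2i+1}+ub_{2i+1}\big).$$
*Consequently $H\underline F_\star T$ is polynomial over $H\underline F_\star=\mathbb F_2[a^{\pm1}]$ on the $b_i$ and $z_1,z_2,z_4,z_6,\dots$.*

The last theorem is more formal. It extends Van Niel's structure theorems to all cyclic groups, removes their hypotheses, and answers the question about a counit.

**Theorem D.** *Let $G=C_n$, with generator $\gamma=e^{2\pi i/n}$, and let $R$ and $E$ be commutative ring $G$-spectra. Let $\mathcal T=\mathrm{THH}_G(R)$, and let $\mathcal H=R\otimes S^1$ be untwisted THH.*

*(a) In the homotopy category of commutative $R$-algebras, the Hopf algebra $\mathcal H$ coacts on $\mathcal T$. The induced map $\mathcal T\wedge_R\mathcal T\to\mathcal H\wedge_R\mathcal T$ is an equivalence.*

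*(b) The following are equivalent: the commutative $R$-algebra $\mathcal T$ has a counit; it has a Hopf algebra structure; $\gamma\simeq\mathrm{id}_R$ as maps of commutative ring $G$-spectra. For $R=MU_{\mathbb R}$, the unit has no retraction even on underlying spectra.*

*(c) The skeletal spectral sequence $\mathsf E^r(\mathcal T)\Rightarrow\underline E_\star\mathcal T$ is always one of commutative $\underline E_\star R$-algebras.*

*(d) Let $r\ge2$. Suppose $\underline E_\star R$ is flat over $\underline E_\star$, and $\mathsf E^s(\mathcal H)$ is flat over $\underline E_\star R$ for $2\le s\le r$. Then $\mathsf E^r(\mathcal T)$ is a differential comodule algebra over the differential Hopf algebra $\mathsf E^r(\mathcal H)$.*

Under Van Niel's hypotheses, the spectral sequence in (c) is the twisted Bökstedt spectral sequence. The equivalences in Theorems A and B are not claimed to be multiplicative.

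## 2. Conventions and quoted results

All constructions are derived. Ring spectra are associative, and commutative ring $G$-spectra have norms. A $G$-spectrum is *$k$-connective* if its homotopy Mackey functors vanish below degree $k$. Geometric fixed points preserve this property, and connectivities add under smash products. Underlying homotopy groups are written $\pi^e_*$.

For a class $y$ of degree $k\rho$, let $\mathbb S[y]=\bigvee_{m\ge0}S^{mk\rho}$ be the free ring on $S^{k\rho}$. Put $\mathbb S[y_1,y_2,\dots]=\bigwedge_i\mathbb S[y_i]$. Classes $y_i$ in a commutative ring $C$ give a ring map $\mathbb S[y_1,y_2,\dots]\to C$, by multiplying the maps from the factors [HHR, §2.4].

**(Q1) Twisted THH** [ABGHLM, §8; BGHL; AGHKK]. The generator $\gamma$ of $G=C_n$ acts on all $G$-spectra by natural, monoidal $G$-maps. The spectrum $\mathrm{THH}_G(A)$ is the cyclic bar construction with its last face twisted by $\gamma$. It is well defined up to equivalence on finite subgroups of $\mathbb T$. It preserves smash products, sequential colimits and commutative rings. As a $G$-spectrum,
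$$\mathrm{THH}_G(A)\simeq A\wedge_{A\wedge A^{op}}{}^\gamma A.\tag{1}$$
Write $N=\mathrm{THH}_{C_2}$. For $C_2\le G$, edgewise subdivision gives
$$N(A)|_G\simeq \mathrm{THH}_G(N_{C_2}^GA).\tag{2}$$
The functor $\Phi^G$ is symmetric monoidal, preserves colimits, sends $\gamma$ to the identity, and satisfies $\Phi^GN_{C_2}^G\simeq\Phi^{C_2}$. Hence
$$\Phi^GN(A)\simeq \mathrm{THH}(\Phi^{C_2}A).\tag{3}$$
By (1) and (3), $N$ commutes with 2-localization.

**(Q2) Real bordism** [Ar; HK; HHR, §5]. Write $M=MU_{\mathbb R}$. It is a connective commutative ring with $\underline\pi_0M=\underline{\mathbb Z}$. Restriction identifies $\pi^{C_2}_{k\rho}M$ with $L_k=\pi_{2k}MU$. Here $L$ is the Lazard ring, with universal formal group law $\mathsf F$. In particular, $\gamma$ acts on $L_k$ by $(-1)^k$.

We have $\underline\pi_\star(M\wedge M)=\underline\pi_\star M[b_1,b_2,\dots]$ with $|b_i|=i\rho$, and $x+\sum b_ix^{i+1}$ is a strict isomorphism $\eta_L\mathsf F\to\eta_R\mathsf F$. Homotopy ring maps $M\to M_{(2)}$ correspond to Real orientations, so they are determined by their effect on $L$.

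The map $\Phi^{C_2}\colon L\to\pi_*MO$ is onto, and $\pi_*MO$ is polynomial over $\mathbb F_2$ with one generator in each degree $i\in J$. Finally, $\Phi^{C_2}BP_{\mathbb R}\simeq H\mathbb F_2$.

**(Q3) The Reduction Theorem** [HHR, Theorem 6.5]. Let $G=C_{2^n}$ with $n\geq 1$, and let $M_G=N_{C_2}^GM_{(2)}$. There are classes $\bar r_i\in\pi_{i\rho}^{C_2}M_G$ with the following property. Map $A_i=N_{C_2}^G\mathbb S[\bar r_i]$ to $M_G$ using the counit $N_{C_2}^G(M_G|_{C_2})\to M_G$, and put $A=\bigwedge_{i\ge1}A_i$. Then
$$M_G\wedge_A\mathbb S\simeq H\underline{\mathbb Z}_{(2)}.$$
We also use that $\pi_*\Phi^GH\underline{\mathbb Z}_{(2)}=\mathbb F_2[\kappa]$ with $|\kappa|=2$ [HHR, Proposition 3.18].

**(Q4) Bökstedt's theorem** (see [BCS, Theorem 1.3]). The group $\pi_j\mathrm{THH}(\mathbb F_2)$ is $\mathbb F_2$ for even $j\ge0$ and is zero otherwise.

Standard facts on $L$ and $BP_*BP$ are taken from [Ra, Chapter 4 and Appendix A2].

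## 3. Proof of Theorem B

In this section $T$ is regarded as a $C_2$-spectrum. Let $Q=M\wedge M$, with multiplication $\mu\colon Q\to M$, and put $\mu_\gamma=\mu(1\wedge\gamma)$. By (1), $T$ is the pushout of the commutative rings
$$M\xleftarrow{\ \mu\ }Q\xrightarrow{\ \mu_\gamma\ }M .$$
The two maps $M\to T$ agree, because $\mu\eta_L=\mu_\gamma\eta_L=\mathrm{id}$. Put $c_i=\mu_\gamma(b_i)\in L_i$, and let $\iota(x)=[-1]_{\mathsf F}(x)$.

**Lemma 3.1.** *There are unital $M$-module maps $h_i\colon M/c_i\to T$ whose product $\bigwedge_M M/c_i\to T$ is an equivalence. Moreover,*
$$x+\sum_{i\ge1}c_ix^{i+1}=-\iota(x).$$

*Proof.* Since $\mu(b_i)=0$, the map $\mu$ extends to $Q$-module maps $Q/b_i\to M$. By (Q2), the $b_i$ form a regular sequence in $\underline\pi_\star Q$ with quotient $\underline\pi_\star M$. So the product $\bigwedge_QQ/b_i\to M$ is an equivalence. Base change along $\mu_\gamma$ proves the first claim.

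The series $x+\sum c_ix^{i+1}$ is a strict isomorphism from $\mathsf F$ to the law $\gamma_*\mathsf F(x,y)=-\mathsf F(-x,-y)$. So is $-\iota(x)$. Strict isomorphisms are unique over a torsion-free ring. ∎

**Lemma 3.2.** *There are polynomial generators $x_i$ of $L$ with $c_i\equiv\epsilon_ix_i$ modulo the ideal $I_i=(c_1,\dots,c_{i-1})$.*

*Proof.* First let $i$ be even, and work modulo $I_i$. Then $\iota(x)=-x-c_ix^{i+1}+\cdots$. The identity $\iota(\iota(x))=x$ gives $2c_i=0$.

Let $\omega(x)\,dx$ be the invariant differential, with $\omega(0)=1$. The identity $\omega(\iota(x))\iota'(x)=-\omega(x)$ gives
$$\omega(-x)\big(1+(i+1)c_ix^i\big)\equiv\omega(x)\pmod{x^{i+1}}.$$
The coefficient of $x^i$ gives $(i+1)c_i=0$. Since $i+1$ is odd, $c_i=0$ modulo $I_i$. We may take $x_i$ to be any generator.

Now let $i$ be odd. By Lazard's theorem there are generators $\ell_j$ of $L$ such that, modulo decomposables,
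$$\mathsf F(x,y)\equiv x+y+\sum_j\ell_j\,\frac{(x+y)^{j+1}-x^{j+1}-y^{j+1}}{\nu_j}.$$
Here $\nu_j=p$ if $j+1$ is a power of a prime $p$, and $\nu_j=1$ otherwise. From $\mathsf F(x,\iota(x))=0$ we obtain
$$c_i\equiv-(2/\nu_i)\ell_i=-\epsilon_i\ell_i\quad\text{modulo decomposables}.\tag{4}$$
If $i=2^k-1$, take $x_i=c_i$.

For the remaining odd $i$, work modulo $(2)+I_i$. There $\iota(x)=x+c_ix^{i+1}+\cdots$, so $[2](x)=c_ix^{i+1}+\cdots$. Since $[2]$ is an endomorphism of $\mathsf F$,
$$c_i\big((x+y)^{i+1}-x^{i+1}-y^{i+1}\big)=0 .$$
Some coefficient in the bracket is odd, as $i+1$ is not a power of 2. Hence $c_i\equiv2x_i\pmod{I_i}$ for some $x_i\in L_i$. Elements of $I_i$ of degree $i$ are decomposable, so (4) shows that $x_i$ is a polynomial generator. ∎

*Proof of Theorem B.* A class need not act by zero on its own cofiber, so we use the ring structure of $T$ to change the sequence $(c_i)$. Write
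$$d_i=\epsilon_ix_i=\sum_{j\le i}\lambda_{ij}c_j,\qquad \lambda_{ij}\in L_{i-j},\quad\lambda_{ii}=1 .$$
Let $C$ be the cofiber of $(c_j)\colon\bigvee_j\Sigma^{j\rho}M\to M$. The $h_j$ assemble to a map $h\colon C\to T$. The coefficients $(\lambda_{ij})_j$ give a unital map $M/d_i\to C$. Multiplying the composites in $T$ gives
$$\Theta\colon\bigwedge\nolimits_M M/d_i\to T .$$

Apply $H\underline{\mathbb Z}\wedge_M-$. For $k>0$ we have $\pi^{C_2}_{k\rho}H\underline{\mathbb Z}=\pi^{C_2}_{k\rho+1}H\underline{\mathbb Z}=0$. So the $c_i$, the $d_i$, and the $\lambda_{ij}$ with $j<i$ all become zero. The top cells of $M/c_i$ and $M/d_i$ lift to unique classes $w_i$ and $w_i'$ of degree $i\rho+1$. These have the same image in $H\underline{\mathbb Z}\wedge_MC$, because they have the same image on its top cells.

Thus $H\underline{\mathbb Z}\wedge_M\Theta$ carries the basis of square-free monomials in the $w'_i$ to the square-free monomials in the $h(w_i)$. The latter form a basis by Lemma 3.1. Hence $H\underline{\mathbb Z}\wedge_M\Theta$ is an equivalence.

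The cofiber of $\Theta$ is connective. Since $\underline\pi_0M=\underline{\mathbb Z}$, a lowest nonzero homotopy Mackey functor of this cofiber would survive base change to $H\underline{\mathbb Z}$. So the cofiber is zero. ∎

**Corollary 3.3.** *We have $\pi_\rho^{C_2}T=0$ and $\pi_2^eT=0$.*

*Proof.* Both groups vanish for $M/x_1$, since $x_1$ generates $L_1$. The cofiber of $M/x_1\to T$ is built from modules $\Sigma^{k\rho+s}M$ with $k\ge2$ and $s\ge1$. Both groups vanish for these by connectivity. ∎

## 4. Proof of Theorem A

In this section all spectra are localized at 2.

### 4.1. A splitting

Quinn and Zhu [QZ, Theorem 6.2.1] lift the Real Quillen idempotent to an $\mathbb E_\rho$-map. We need only an associative lift, which has a short direct construction.

**Lemma 4.1.** *The Real Quillen idempotent lifts to a ring map $\mathsf e\colon M\to M$. Any such lift makes $BP_{\mathbb R}$ a ring and gives an equivalence of rings*
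$$BP_{\mathbb R}\wedge\mathbb S[x_i:i\in J]\simeq M .$$

*Proof.* By (Q2), the left unit and the $b_i$ give an equivalence of rings $M\wedge\mathbb S[b_1,b_2,\dots]\to M\wedge M$. Let $x+\sum q_ix^{i+1}$ be Cartier's strict isomorphism from $\mathsf F$ to its 2-typification. Define $\mathsf e$ to be the composite
$$M\xrightarrow{\eta_R}M\wedge M\simeq M\wedge\mathbb S[b_1,b_2,\dots]\xrightarrow{\,b_i\mapsto q_i\,}M .$$
This ring map induces Quillen's idempotent on $L$. By (Q2), it lifts the Real Quillen idempotent.

Given any lift, its telescope is a ring with underlying $C_2$-spectrum $BP_{\mathbb R}$. Form also the inverse limit of rings
$$B=\lim\big(\cdots\xrightarrow{\mathsf e}M\xrightarrow{\mathsf e}M\big).$$
As $\mathsf e$ is idempotent on homotopy groups, the composite $B\to M\to BP_{\mathbb R}$ is an equivalence. This gives a ring map $BP_{\mathbb R}\to M$ that includes the image of the idempotent.

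Multiply it with the map from $\mathbb S[x_i:i\in J]$. The product is an underlying equivalence because $L_{(2)}=BP_*[x_i:i\in J]$. On geometric fixed points it induces $\mathbb F_2[x_i:i\in J]\to\pi_*MO$, which is an isomorphism by (Q2). ∎

The next lemma is the twisted form of a standard calculation for free monoids; compare [HM].

**Lemma 4.2.** *If $|y|=i\rho$, then $N(\mathbb S[y])\simeq\Sigma^\infty W_i$.*

*Proof.* Let $K=S^{i\rho}$, and let $\Pi=\bigvee_{m\geq 0}K^{\wedge m}$ be the free based monoid on $K$. Then $N(\mathbb S[y])$ is the suspension spectrum of the twisted cyclic bar construction of $\Pi$. This construction is a $\Lambda_2^{op}$-space in the sense of [BHM], and it splits by total word length $m$. Length zero contributes $S^0$.

For $m\ge1$, consider $K^{\wedge m}\subset\Pi^{\wedge m}$ in simplicial degree $m-1$, with one letter in each slot. The generator of $\mathrm{Aut}_{\Lambda_2}[m-1]=C_{2m}$ moves the last letter to the front and applies $\gamma$ to it. With this action, $K^{\wedge m}=S^{i\rho_{2m}}$.

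The induced map from $\Lambda_2[m-1]_+\wedge_{C_{2m}}K^{\wedge m}$ to the length $m$ summand is an isomorphism. Indeed, in degree $q$ both sides are wedges of copies of $K^{\wedge m}$ indexed by the decompositions $m=m_0+\dots+m_q$, and the map matches these copies.

The realization of $\Lambda_2[m-1]$ is the space of nondecreasing real sequences $(t_j)_{j\in\mathbb Z}$ with $t_{j+m}=t_j+\frac12$, modulo simultaneous integer translation. The group $\mathbb T=\mathbb R/\mathbb Z$ acts by translation, and $C_{2m}$ acts by shifting indices. Move each sequence linearly to the equally spaced sequence with the same value of $t_1+\dots+t_m$. This is a $(\mathbb T\times C_{2m})$-equivariant deformation retraction onto $\mathbb T$. So the summand is equivalent to $\mathbb T_+\wedge_{C_{2m}}S^{i\rho_{2m}}$. ∎

Put $X=N(BP_{\mathbb R})$. By Lemmas 4.1 and 4.2 and (Q1),
$$T\simeq_{\mathcal F}X\wedge W.\tag{5}$$
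It remains to identify $X$.

### 4.2. The underlying spectrum

**Lemma 4.3.** *The underlying spectrum of $X$ is $H\mathbb Z_{(2)}$.*

*Proof.* We have $BP_*BP=BP_*[t_1,t_2,\dots]$, and the $t_k$ generate the kernel of $\mu$. So the $E^2$-term of the Künneth spectral sequence for (1) is the Koszul homology of $BP_*$ with respect to the elements $\tau_k=\mu_\gamma(t_k)$.

Modulo decomposables, $\eta_R(v_k)\equiv v_k+2t_k$. Also $\gamma v_k=-v_k$, because $2^k-1$ is odd. Applying $\mu_\gamma$ gives $-v_k\equiv v_k+2\tau_k$. The indecomposables of $BP_*$ are torsion-free, so $\tau_k\equiv-v_k$.

Thus the $\tau_k$ are polynomial generators of $BP_*$. The $E^2$-term is therefore $\mathbb Z_{(2)}$, concentrated in bidegree $(0,0)$. ∎

### 4.3. Geometric fixed points

Fix $G=C_{2^n}$ with $n\ge1$. For a connective $G$-spectrum $Y$,
$$[Y,H\underline{\mathbb Z}_{(2)}]^G=\mathrm{Hom}(\underline\pi_0Y,\underline{\mathbb Z}_{(2)})=\mathrm{Hom}_G(\pi^e_0Y,\mathbb Z_{(2)}).\tag{6}$$
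By (2), $T|_G$ is connective, and $\pi_0^eT=\mathbb Z_{(2)}$ is generated by the unit. So there is a unique unital map
$$\varepsilon\colon T|_G\to H\underline{\mathbb Z}_{(2)}.$$
Applying (6) to $T\wedge T$ shows that $\varepsilon$ is multiplicative up to homotopy. By uniqueness, these maps are compatible as $G$ varies.

**Lemma 4.4.** *The map $\Phi^G\varepsilon$ is onto on homotopy groups.*

*Proof.* The image is a subring of $\mathbb F_2[\kappa]$, so it suffices to hit $\kappa$. In the notation of (Q3), put
$$Y=M_G\wedge_{A_1}\mathbb S,\qquad A'=\bigwedge_{i\ge2}A_i .$$
Then $Y$ is a connective $A'$-module, and $Y\wedge_{A'}\mathbb S\simeq H\underline{\mathbb Z}_{(2)}$.

The augmentation ideal $I'$ of $A'$ is a wedge of spectra $G_+\wedge_{H}S^{k\rho_{|H|}}$ with $k\ge2$, so it is 2-connective. The unital map $Y\to H\underline{\mathbb Z}_{(2)}$ therefore has 2-connective fiber $Y\wedge_{A'}I'$. It follows that $\pi_2\Phi^GY$ hits $\kappa$.

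We now factor this map through $T$. By (2), there is a map of commutative ring $G$-spectra $M_G\to T|_G$. It kills $\bar r_1$, since $\pi^{C_2}_\rho T=0$ by Corollary 3.3. As $\mathbb S[\bar r_1]$ is free, the ring map $\mathbb S[\bar r_1]\to T|_{C_2}$ factors through the augmentation to $\mathbb S$.

Apply $N_{C_2}^G$ and use naturality of the counit. This shows that the ring map $A_1\to M_G\to T|_G$ also factors through the augmentation. We obtain a unital map
$$Y=M_G\wedge_{A_1}\mathbb S\to T\wedge_{A_1}\mathbb S\to T\wedge_{\mathbb S}\mathbb S=T .$$
By (6), its composite with $\varepsilon$ is the map $Y\to H\underline{\mathbb Z}_{(2)}$ above. So $\Phi^G\varepsilon$ hits $\kappa$. ∎

*Proof of Theorem A.* Write $W=S^0\vee\overline W$. The spectrum $X\wedge\overline W$ is 1-connective, so $\varepsilon$ is null on this summand of (5). By Lemma 4.4, the map
$$\pi_*\Phi^GX\to\pi_*\Phi^GH\underline{\mathbb Z}_{(2)}=\mathbb F_2[\kappa]$$
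is onto.

By (3) and (Q2), $\Phi^GX\simeq \mathrm{THH}(\mathbb F_2)$. By (Q4), the source and target have the same finite order in each degree. So the map is an isomorphism. This holds for every $n\ge1$, and Lemma 4.3 treats the trivial group. Geometric fixed points jointly detect equivalences, so $X|_G\simeq H\underline{\mathbb Z}_{(2)}$ for every $G=C_{2^n}$.

It remains to make these equivalences $\mathbb T$-equivariant. The automorphism space of $H\mathbb Z_{(2)}$ is discrete and $B\mathbb T$ is simply connected. So the Borel completions of $X$ and of $H\underline{\mathbb Z}_{(2)}$ are both $Z=F(E\mathbb T_+,H\mathbb Z_{(2)})$, compatibly with units.

Since $X$ is connective on each $C_{2^n}$, there is an $\mathcal F$-equivalence $X'\to X$ with $X'$ built from cells $\Sigma^k\mathbb T/C_{2^n+}$, $k\ge0$. The cofiber of $H\underline{\mathbb Z}_{(2)}\to Z$ has $\pi_k^{C_{2^n}}=0$ for all $k\ge0$. Hence $X'\to X\to Z$ lifts to a $\mathbb T$-map $X'\to H\underline{\mathbb Z}_{(2)}$. By (6), it restricts on each $C_{2^n}$ to the equivalence just found.

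This proves $X\simeq_{\mathcal F}H\underline{\mathbb Z}_{(2)}$. The other statements follow from (5) and (2). ∎

*Proof of Corollary 1.1.* (a) As a $C_2$-space, $\mathbb T_+\wedge_{C_{2m}}S^{i\rho_{2m}}$ is the based mapping torus of the generator of $C_{2m}$ acting on $S^{im\rho}$. That map has underlying degree $(-1)^i$.

Module endomorphisms of $\Sigma^{im\rho}H\underline{\mathbb Z}_{(2)}$ are determined by their underlying degree. So smashing the mapping torus with $H\underline{\mathbb Z}_{(2)}$ gives the cofiber of $1-(-1)^i$ on $\Sigma^{im\rho}H\underline{\mathbb Z}_{(2)}$. For even $i$ this is free on classes of degrees $im\rho$ and $im\rho+1$. For odd $i$ it is $\Sigma^{im\rho}H\underline{\mathbb F}_2$.

Now expand the smash product over $i\in J$, using
$$H\underline{\mathbb F}_2\wedge_{H\underline{\mathbb Z}_{(2)}}H\underline{\mathbb F}_2\simeq H\underline{\mathbb F}_2\vee\Sigma H\underline{\mathbb F}_2 .$$
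The cells of the $i$th factor have generating series $(1+tq^i)/(1-q^i)$. Counting free summands gives the formula for $f$, and counting all cells gives the formula for $g$.

(b) The action $M\wedge A\to A$ is a ring map, so the identity of $N(A)$ factors as $N(A)\to T\wedge N(A)\to N(A)$. The unit of $T$ factors through $X$. Hence $N(A)|_G$ is a retract of $H\underline{\mathbb Z}_{(2)}\wedge N(A)$. Its $G$-fixed points are then a retract of an $H\mathbb Z_{(2)}$-module. ∎

## 5. Proof of Theorem C

Write $H=H\underline{\mathbb F}_2$. The *weight* of a class of degree $k\rho+s$ is $s$. By the computation of $H_\star$ (see [HK]), its parts of weight $-1,0,1,2$ have the respective bases
$$\varnothing,\qquad\{1\},\qquad\{a\},\qquad\{a^2,u\}.$$
The Bockstein $\beta$ is a derivation. It vanishes on reductions of integral classes, such as $a$, and $\beta u=a$. The ring $H_\star T$ is strictly commutative, since all units of the Burnside ring map to $1\in\mathbb F_2$.

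We use two classical facts about Dyer–Lashof operations.

* In $H_*(MO;\mathbb F_2)=\mathbb F_2[e_1,e_2,\dots]$, we have $Q^{i+1}e_i\equiv e_{2i+1}$ modulo decomposables. This is the formula of [Ko; Pr] for $BO$, transported by the Thom isomorphism [LMS, IX.7].
* The operator $\sigma\colon H_*(MO;\mathbb F_2)\to H_{*+1}(\mathrm{THH}(MO);\mathbb F_2)$ induced by the circle action is a derivation and commutes with the $Q^j$ [AR, §5].

**Step 1: additive generators.** Put $P=\mathbb F_2[b_1,b_2,\dots]$, so that $H_\star M=H_\star\otimes P$. The element $\gamma$ acts trivially on this ring. As in [AGHKK], the twisted Bökstedt spectral sequence has
$$\mathsf E^2=H_\star\otimes P\otimes\Lambda(\sigma b_1,\sigma b_2,\dots)$$
as an algebra. It collapses because the generators have filtration at most 1.

The action map $\mathbb T_+\wedge_{C_2}M\to T$ respects skeleta, and its source is the mapping torus of $\gamma$. Lift $b_i$ to a class of degree $i\rho+1$ in the homology of the mapping torus, and let $s_i\in H_\star T$ be its image. Then $s_i$ represents $\sigma b_i$. The square-free monomials in the $s_i$ therefore form a basis over $H_\star\otimes P$. The same holds on underlying homology, so $H\wedge T$ is a free $H$-module.

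Let $\mathrm{Fil}_1\subset H_\star T$ be the part of filtration at most 1. Its parts of weight $0,1,2$ are, respectively,
$$P,\qquad V=aP\oplus\bigoplus_jPs_j,\qquad aV\oplus uP .$$
For $z\in V$ we have $z^2\in\mathrm{Fil}_1$, since classes of filtration 1 square to zero in $\mathsf E^\infty$. So there are unique $\phi(z)\in V$ and $\psi(z)\in P$ with
$$z^2=a\,\phi(z)+u\,\psi(z).$$
Applying $\beta$ gives $0=a(\beta\phi(z)+\psi(z))$. We have $\beta V\subset P$, and multiplication by $a$ is injective on $P$. Therefore
$$z^2=a\,\phi(z)+u\,\beta\phi(z).\tag{7}$$
Call $z\in V$ of degree $i\rho+1$ *admissible* if its coefficient of $s_i$ is 1.

**Step 2: $\phi$ preserves admissibility.** The map $\phi$ is additive. For $p\in P$ it satisfies $\phi(pz)=p^2\phi(z)$ and $\phi(ap)=ap^2$. So it suffices to treat $z=s_i$.

Geometric fixed points, followed by the truncation $\Phi^{C_2}H\to H\mathbb F_2$, give a ring map
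$$H_\star T\to H_*(\mathrm{THH}(MO);\mathbb F_2).$$
It sends $a$ to 1, $u$ to 0, and the $b_j$ to polynomial generators $e_j$ of $H_*(MO;\mathbb F_2)$. It sends $s_j$ to $\sigma e_j$ modulo $H_*(MO;\mathbb F_2)$. By freeness of $H\wedge T$, the classes $1,\sigma e_1,\sigma e_2,\dots$ are linearly independent over $H_*(MO;\mathbb F_2)$.

The two classical facts give
$$(\sigma e_i)^2=Q^{i+1}\sigma e_i=\sigma Q^{i+1}e_i=\sigma e_{2i+1}+\sum_{j<2i+1}p_j\,\sigma e_j$$
for some $p_j\in H_*(MO;\mathbb F_2)$. Hence $\phi(s_i)$ is admissible.

**Step 3: Bocksteins.** We claim that $\beta s_j=j\,b_j$. Both sides lie in $P$, which injects into underlying homology, so we may check this there. The integral homology of $MU$ is free and even, and $\gamma$ acts by $(-1)^j$ in degree $2j$. The chain complex of the mapping torus is the cone of $1-\gamma$. Thus $\beta s_j=\frac12(1-(-1)^j)b_j$, as claimed.

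It follows that $\beta z\equiv b_{2i+1}$ modulo decomposables whenever $z$ is admissible of degree $(2i+1)\rho+1$.

**Step 4: the presentation.** Put $z_i=s_i$ for $i=1$ and for even $i$. Define $z_{2i+1}=\phi(z_i)$ recursively for $i\geq 1$. By Step 2 all the $z_i$ are admissible, so their square-free monomials form a basis over $H_\star\otimes P$. By Step 3 we may replace each polynomial generator $b_{2i+1}$ by $\beta z_{2i+1}$. Then (7) reads
$$z_i^2=az_{2i+1}+ub_{2i+1}.$$
These relations rewrite every monomial in the $z_i$ in terms of square-free ones. Hence they give a presentation.

Finally, the map of Green functors $\underline{\mathbb F}_2\to\underline F$ induces $H_\star\to\mathbb F_2[a^{\pm1}]$, sending $u$ to 0. Since $H\wedge T$ is free, base change gives the relations $z_{2i+1}=a^{-1}z_i^2$. This proves the last assertion. ∎

## 6. Proof of Theorem D

We adapt the method of Angeltveit and Rognes [AR], with a pinch map that splits off an untwisted loop.

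Let $\mathcal K$ be the category of free simplicial $G$-sets $K$ with a chosen vertex $v$. Its coproduct is the union $\cup_G$ along the orbit of $v$. For $K\in\mathcal K$, the tensor $R\otimes_GK$ is a simplicial commutative $R$-algebra. For every commutative ring $G$-spectrum $C$,
$$\mathrm{Map}(|R\otimes_GK|,C)\simeq\mathrm{Map}_G(|K|,\mathrm{Map}(R,C)).\tag{8}$$
So $K\mapsto|R\otimes_GK|$ induces a coproduct-preserving functor from $\mathrm{Ho}\,\mathcal K$ to the homotopy category of commutative $R$-algebras.

The object $K_0=G\times S^1$ gives $\mathcal H$. The $n$-gon $K_1$, with the rotation action, gives the twisted cyclic bar construction and hence $\mathcal T$ [ABGHLM, §8].

**(a)** In $\mathrm{Ho}\,\mathcal K$, maps $K_0\to K$ are homotopy classes of loops $\ell$ at $v$. Maps $K_1\to K$ are homotopy classes of paths $p$ from $v$ to $\gamma v$. By the Yoneda lemma, concatenation makes $K_0$ a cogroup coacting on $K_1$. The map $(\ell,p)\mapsto(\ell p,p)$ is bijective, so $K_1\cup_GK_1\to K_0\cup_GK_1$ is an isomorphism in $\mathrm{Ho}\,\mathcal K$. Apply $|R\otimes_G-|$.

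**(b)** By (8), the space of $R$-algebra maps $\mathcal T\to R$ is the space of paths from $\mathrm{id}$ to $\gamma$ in $\mathrm{Map}(R,R)$. So a counit exists exactly when $\gamma\simeq\mathrm{id}_R$. Given a counit, base change of the equivalence in (a) gives $\mathcal T\simeq\mathcal H$, and hence a Hopf algebra structure. Conversely, a Hopf algebra has a counit.

For $MU_{\mathbb R}$, we have $\pi_2MU=\mathbb Z$, whereas $\pi_2^eT=0$ by Corollary 3.3. So the unit has no retraction.

**(c)** Let $\mathsf E^r(K)$ be the skeletal spectral sequence of $E\wedge(R\otimes_GK)$. For simplicial spectra $U$ and $U'$, the isomorphism $|U|\wedge|U'|\cong|U\wedge U'|$ is associative, commutative and unital. It sends the product of the $s$-skeleton and the $t$-skeleton into the $(s+t)$-skeleton.

The skeletal filtration of a simplicial commutative $(E\wedge R)$-algebra is therefore multiplicative, and it receives a multiplicative map from the constant filtration on $E\wedge R$. So $\mathsf E^r(K)$ is a spectral sequence of commutative algebras over $\Gamma=\underline E_\star R$.

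**(d)** First we show that $\mathsf E^2$ inverts weak equivalences in $\mathcal K$. Each of its groups is a homology group of $\mathcal L(K_\bullet)$, where
$$\mathcal L(S)=\pi_\alpha^{G'}\big(E\wedge(R\otimes_GS)\big)$$
for some $G'\le G$ and $\alpha\in RO(G)$. This functor of free $G$-sets preserves filtered colimits. So it has a resolution by direct sums of the representable functors $S\mapsto\mathbb Z[S^{\times k}]$. Each representable takes weak equivalences to quasi-isomorphisms, and hence so does $\mathcal L$.

Thus $\mathsf E^r$ is a functor on $\mathrm{Ho}\,\mathcal K$ for $r\ge2$. By the proof of (a), it now suffices to show that for every $K$ the product map
$$\mathsf E^r(K_0)\,\square_\Gamma\,\mathsf E^r(K)\to\mathsf E^r(K_0\cup_GK)\tag{9}$$
is an isomorphism.

Consider a nonnegatively graded complex of flat $\Gamma$-modules whose differential lowers degree and whose homology is flat. Its cycles and boundaries are flat, by induction on degree. So the Künneth map for its box product with any complex is an isomorphism.

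Flatness of $\Gamma$ over $\underline E_\star$ identifies $\underline E_\star(R\otimes_G(K_0\cup_GK))$, degreewise, with
$$\Gamma^{\square(\bullet+1)}\,\square_\Gamma\,\underline E_\star(R\otimes_GK),$$
where the box power is taken over $\underline E_\star$. The Eilenberg–Zilber theorem and the Künneth isomorphism prove (9) on the second page. The flatness of the later pages then proves (9) by induction. ∎

## References

[ABGHLM] V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson, M. Mandell, *Topological cyclic homology via the norm*, Doc. Math. 23 (2018).

[AGHKK] K. Adamyk, T. Gerhardt, K. Hess, I. Klang, H. J. Kong, *Computational tools for twisted topological Hochschild homology of equivariant spectra*, Topology Appl. 316 (2022); arXiv:2001.06602.

[AR] V. Angeltveit, J. Rognes, *Hopf algebra structure on topological Hochschild homology*, Algebr. Geom. Topol. 5 (2005).

[Ar] S. Araki, *Orientations in τ-cohomology theories*, Japan. J. Math. 5 (1979).

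[BCS] A. Blumberg, R. Cohen, C. Schlichtkrull, *Topological Hochschild homology of Thom spectra and the free loop space*, Geom. Topol. 14 (2010).

[BGHL] A. Blumberg, T. Gerhardt, M. Hill, T. Lawson, *The Witt vectors for Green functors*, J. Algebra 537 (2019).

[BHM] M. Bökstedt, W.-C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).

[CGKW] D. Chan, M. Gotliboym, I. Klang, N. Wisdom, *Computations in equivariant topological Hochschild homology*, arXiv:2608.11376.

[HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).

[HK] P. Hu, I. Kriz, *Real-oriented homotopy theory and an analogue of the Adams–Novikov spectral sequence*, Topology 40 (2001).

[HM] L. Hesselholt, I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).

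[Ko] S. Kochman, *Homology of the classical groups over the Dyer–Lashof algebra*, Trans. Amer. Math. Soc. 185 (1973).

[LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213 (1986).

[Pr] S. Priddy, *Dyer–Lashof operations for the classifying spaces of certain matrix groups*, Quart. J. Math. 26 (1975).

[QZ] R. Quinn, Q. Zhu, *Multiplicative equivariant Thom spectra & structured Real orientations*, arXiv:2512.15573.

[Ra] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press (1986).

[VN] D. Van Niel, *The algebraic structure of twisted topological Hochschild homology*, arXiv:2602.02423.
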